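# Exact rank bounds for automatic structures over scattered orders and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every countable scattered linear order $L$ we determine the ordinals, the ranks of well-founded partial orders, the ranks of well-founded forests, and the Boolean algebras that have a finite-word $L$-automatic presentation with an oracle. The upper bounds hold for scattered orders of any cardinality. These results strengthen the three main results of Kartzow and Schlicht. We also prove that every tree-automatic well-founded partial order has rank below $\omega^{\omega^\omega}$, which solves a problem of Huschenbett, Kartzow, Liu and Lohrey.

## 1. Introduction

Let $L$ be a linear order and $\Sigma$ a finite alphabet with a blank symbol $\diamond$. Write $W(L)$ for the set of maps $L\to\Sigma$ of finite support. A structure is **$L$-automatic** if it has a copy with domain in $W(L)$ whose domain and relations are recognised by Bruyère–Carton automata [BC] reading a fixed oracle word. This is the notion called "finite word $L$-oracle-automatic" in [KS]. A *non-injective* presentation allows several names for an element, with an automaton for equality.

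Let $\sim_\beta$ be the $\beta$-th iterated finite condensation. For scattered $L$, let $\mathrm{FC}(L)$ be the least $\beta$ for which $\sim_\beta$ has at most one class. Let $r(L)=\mathrm{FC}_*(L)$ be the least $\beta$ for which it has finitely many classes. A *forest* is a partial order in which the elements above any element form a finite chain. The *rank* of a well-founded partial order is its ordinal height.

### Previous results

Let $r(L)=1+\alpha$.

**Orders.** Kartzow and Schlicht [KS] proved that every $L$-automatic scattered linear order $A$ has $r(A)<\omega^{\alpha+1}$. Hence $L$-automatic ordinals lie below $\omega^{\omega^{\alpha+1}}$. This is sharp for $L=\omega^{1+\alpha}$ [SS] and for $L$ of finite rank [KS]. Sharpness for general $L$ of transfinite rank is posed as a problem in [KS]. Related bounds for interpretations in scattered trees appear in [RR].

Word-automatic well-founded *partial* orders have rank below $\omega^\omega$ [D, KM]. The tree-automatic ordinals are those below $\omega^{\omega^\omega}$ [D]. In [HKLL] the latter bound is extended to upwards linear partial orders, and the case of all well-founded partial orders is left open.

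**Forests.** The bound in [KS] on ranks of $L$-automatic well-founded forests is $\omega^{\omega\cdot(\mathrm{FC}(L)+1)}$. It is improved there to $\omega^{\mathrm{FC}(L)+1}$ when $L$ is an ordinal or has finite rank.

**Boolean algebras.** Without oracles, these are classified for $L=\omega$ [KNRS] and $L=\omega^n$ [HKS]. The countable atomless algebra has no injective, oracle-free presentation over any ordinal [KS, HKS]. Presentations over $\omega$ with an oracle are studied in [AGR].

### New results

Let $R$ be a binary relation on $X$. An **$R$-sequence** is a sequence $(x_i)$ in $X$ with $x_iRx_j$ for all $i<j$; repetitions are allowed. Let $\rho(X,R)$ be the rank of the root in the tree of finite $R$-sequences, or $\infty$ if there is an infinite $R$-sequence.

For a well-founded partial order, $\rho(X,>)$ is its rank. For a well-quasi-order, $\rho(X,\not\le)$ is its maximal order type, and the incomparability relation gives its ordinal width.

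**Theorem 1.** *Let $L$ be a scattered linear order with $r(L)=\beta=1+\alpha$.*

**(a)** *If $(X,R)$ is $L$-automatic and $\rho(X,R)<\infty$, then $\rho(X,R)<\omega^{\omega^{\alpha+1}}$. In particular, this bounds the rank of every $L$-automatic well-founded partial order.*

**(b)** *Every $L$-automatic well-founded forest has rank below $\omega^{\beta+1}$.*

**(c)** *The Stone space of every $L$-automatic Boolean algebra has finite $\beta$-th Cantor–Bendixson derivative. In particular, the algebra is superatomic.*

**(d)** *If $L$ is countable, all these bounds are exact:*

- *the $L$-automatic ordinals are exactly those below $\omega^{\omega^{\alpha+1}}$;*
- *the ranks of $L$-automatic well-founded forests are exactly the ordinals below $\omega^{\beta+1}$;*
- *the $L$-automatic Boolean algebras are exactly the interval algebras of the ordinals below $\omega^{\beta+1}$.*

By (d), the linear-order bound of [KS] is also optimal for every countable scattered $L$.

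**Theorem 2.** *If $(X,R)$ is tree-automatic (finite trees, no oracle) and $\rho(X,R)<\infty$, then $\rho(X,R)<\omega^{\omega^\omega}$.*

Together with [D], this shows that the ranks of tree-automatic well-founded partial orders are exactly the ordinals below $\omega^{\omega^\omega}$. The same holds for maximal order types of tree-automatic well-quasi-orders.

**Corollary 3.** *For any linear order $L$, the countable atomless Boolean algebra is $L$-automatic if and only if $L$ is not scattered.*

This settles the closing question of [KS] for finite-word presentations. Theorem 1(a), Theorem 1(c), Theorem 2 and Corollary 3 also hold for non-injective presentations.

## 2. Preliminaries

We write $\oplus$ for the natural sum. It is strictly monotone, and the ordinals below any $\omega^\delta$ are closed under it. The following facts are immediate from the definition of $\sim_\beta$.

- **(C1)** $r(I+J)=\max(r(I),r(J))$.
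- **(C2)** If $r(L)\le\beta$, then $L$ is a finite sum of intervals with $\mathrm{FC}\le\beta$.
- **(C3)** For $x\le y$ and $\beta>0$, we have $x\sim_\beta y$ if and only if $r([x,y])<\beta$.

Call $R\subseteq W(L)^n$ **recognisable** if there are a finite monoid $M$ and maps $h_J:W(J)^n\to M$, one for each interval $J$, such that
$$h_{I+J}(uv)=h_I(u)h_J(v)$$
for adjacent intervals, and membership in $R$ depends only on the value of $h_L$.

Automatic relations are recognisable. Take $h_J(w)$ to be the set of pairs of states joined by a run on $w$ together with the restriction of the oracle to $J$.

Recognisable relations are closed under Boolean operations (use product monoids) and under fixing a coordinate. They are closed under projection: use $u\mapsto\{h_J(u,v):v\in W(J)\}$, with values in the monoid of subsets of $M$. So they are closed under first-order definitions, for every $L$. Our upper bounds over $L$ use only recognisability.

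A *tree* is a prefix-closed set $T$ of finite sequences. Put $s^{-1}T=\{t:st\in T\}$. Set $\rho(\emptyset)=-1$, and set $\rho(T)=\infty$ if $T$ has an infinite branch. Otherwise set
$$\rho(T)=\sup_x\,\bigl(\rho(x^{-1}T)+1\bigr).$$
If $\gamma<\rho(T)<\infty$, then $\gamma=\rho(s^{-1}T)$ for some nonempty $s\in T$.

**Lemma 4.**

1. $\rho(T\cup T')=\max(\rho(T),\rho(T'))$.
2. *If $T,T'$ are nonempty and well-founded, the tree $T\parallel T'$ of all shuffles of a member of $T$ with a member of $T'$ has rank at most $\rho(T)\oplus\rho(T')$.*
3. *$\rho(T)\ge\xi+\gamma$ if and only if the tree $T_\xi=\{s:\rho(s^{-1}T)\ge\xi\}$ has rank at least $\gamma$.*

*Proof.* Part 1 follows by induction on the maximum. Part 2 follows by induction on $\rho(T)\oplus\rho(T')$, using part 1 and
$$x^{-1}(T\parallel T')=(x^{-1}T\parallel T')\cup(T\parallel x^{-1}T').$$
For part 3, an infinite branch of $T$ is also a branch of $T_\xi$. If $T$ is well-founded, induction gives $\rho(s^{-1}T)=\xi+\rho(s^{-1}T_\xi)$ for all $s\in T_\xi$. ∎

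The **degree** $d(T)$ is the least $\delta$ with $\rho(T)<\omega^{\delta+1}$, or $\infty$ if there is none. For $Y\subseteq X$, let $d(Y,R)$ be the degree of the tree of $R$-sequences in $Y$. Lemma 4(2) gives
$$d(Y\cup Z,R)=\max(d(Y,R),d(Z,R)).\tag{1}$$

For an $R$-sequence $s$, put
$$Y_s=\{x\in X:pRx\text{ for every entry }p\text{ of }s\}.$$
The continuations of $s$ are exactly the $R$-sequences in $Y_s$. So if $\gamma<\rho(X,R)<\infty$, then $\rho(Y_s,R)=\gamma$ for some nonempty $s$.

## 3. A Ramsey inequality and a box lemma

A set of sequences is *hereditary* if it is closed under subsequences. The next proposition is a variant of the Ramsey theorem for well-founded trees of Causey and Doebele [CD]. We give a full proof.

**Proposition 5.** *Let $H\subseteq X^{<\omega}$ be hereditary and let $c:X^2\to\{1,\dots,k\}$. Let $H_i$ consist of those $(x_1,\dots,x_l)\in H$ with $c(x_a,x_b)=i$ for all $a<b$. If every $H_i$ is well-founded, then*
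$$d(H)\le d(H_1)\oplus\dots\oplus d(H_k).$$

*Proof.* Put $\delta_i=d(H_i)$ and induct on $\delta=\delta_1\oplus\dots\oplus\delta_k$. We first show:

$(*)$ If $T\subseteq H$ is hereditary and $\rho(T)\ge\omega^\delta$, then $\rho(T\cap H_i)\ge\omega^{\delta_i}$ for every $i$.

If $\delta_i=0$, this holds because $T$ contains a one-term sequence. If $\delta_i>0$ and the conclusion fails, then $d(T\cap H_i)<\delta_i$. The induction hypothesis then gives $d(T)<\delta$, a contradiction.

Call a property of several sequences hereditary if it is hereditary in each of them. For hereditary $\varphi$, write $\mathsf Q_\gamma t\,\varphi(t)$ for $\rho(\{t:\varphi(t)\})\ge\gamma$. The resulting property is hereditary in the remaining variables. Put $\mathsf Q=\mathsf Q_{\omega^\delta}$. The three parts of Lemma 4 give three rules.

- **(i)** If $\mathsf Qt\,(\varphi_1\vee\dots\vee\varphi_m)$, then $\mathsf Qt\,\varphi_j$ for some $j$.
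- **(ii)** Suppose $\mathsf Qt\,\varphi$, and every sequence satisfying $\varphi$ is a shuffle of $m$ sequences satisfying $\varphi_1,\dots,\varphi_m$ respectively. Then $\mathsf Qt\,\varphi_j$ for some $j$.
- **(iii)** For hereditary $T$, we have $\rho(T)\ge\gamma\cdot N$ if and only if $\mathsf Q_\gamma t_1\cdots\mathsf Q_\gamma t_N\,(t_1\cdots t_N\in T)$.

Suppose that $\rho(H)\ge\omega^{\delta+1}$. Choose $n$ with $\rho(H_i)<\omega^{\delta_i}n$ for all $i$. Choose $N$ such that every $k$-colouring of the pairs of an $N$-set has a homogeneous $n$-set. By (iii),
$$\mathsf Qt_1\cdots\mathsf Qt_N\,(t_1\cdots t_N\in H).$$

*Claim.* Suppose $\mathsf Qt_1\cdots\mathsf Qt_N\,\Phi$ with $\Phi$ hereditary, and let $a<b$. Let $\Phi^i$ say that $\Phi$ holds and $c(x,y)=i$ for all entries $x$ of $t_a$ and $y$ of $t_b$. Then $\mathsf Qt_1\cdots\mathsf Qt_N\,\Phi^i$ for some $i$.

To prove this, fix $t_1,\dots,t_a$ satisfying $\mathsf Qt_{a+1}\cdots\mathsf Qt_N\,\Phi$, and write $t_a=(x_1,\dots,x_l)$. For $f\in\{1,\dots,k\}^l$, let $\Phi_f$ add to $\Phi$ the condition that $c(x_p,y)=f(p)$ for all $p\le l$ and all entries $y$ of $t_b$.

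Split $t_b$ into subsequences according to the vector $(c(x_p,y))_p$ of each entry $y$. By heredity and (ii), whenever $\mathsf Qt_b\cdots\mathsf Qt_N\,\Phi$ holds, so does $\exists f\,\mathsf Qt_b\cdots\mathsf Qt_N\,\Phi_f$. Rule (i) moves $\exists f$ outwards. Thus a single $f$ satisfies $\mathsf Qt_{a+1}\cdots\mathsf Qt_N\,\Phi_f$.

For each $i$, the subsequence of $t_a$ on the positions $f^{-1}(i)$ now satisfies $\mathsf Qt_{a+1}\cdots\mathsf Qt_N\,\Phi^i$. Apply (ii) to the variable $t_a$, and then use (i) to move $\exists i$ to the front. This proves the claim.

Apply the claim to all pairs $a<b$ in turn. This colours the pairs, and we choose a homogeneous $n$-set, of colour $i$ say. By heredity we may set the other variables equal to the empty sequence. We obtain $\mathsf Qt_1\cdots\mathsf Qt_n\,\Psi$, where $\Psi$ says that $t_1\cdots t_n\in H$ and that $c(x,y)=i$ whenever $x$ lies in an earlier block than $y$.

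Now apply $(*)$ to each quantifier, from the inside out. This replaces $\mathsf Qt_a$ by $\mathsf Q_{\omega^{\delta_i}}t_a$ and adds the condition $t_a\in H_i$. These conditions and $\Psi$ together imply $t_1\cdots t_n\in H_i$. By (iii), $\rho(H_i)\ge\omega^{\delta_i}n$, a contradiction. ∎

Decompositions into boxes go back to [D], and their colourings to [H, HKLL]. As shown in [HKLL], the ranks of the fibres of a box do not control the rank of a partial order on it. We instead apply $\rho$ to the individual colour classes, which need be neither transitive nor well-founded.

**Lemma 6.** *Let $X=X_1\times\dots\times X_m$ be nonempty, and let $c_j:X_j^2\to C_j$ have finite codomains. Suppose that $xRy$ depends only on $(c_j(x_j,y_j))_j$, and that $\delta=d(X,R)<\infty$. Then there is a list of at most $\prod_j|C_j|$ ordinals such that:*

- *each has the form $d(X_j,c_j^{-1}(e))$ and is at most $\delta$;*
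- *their natural sum is at least $\delta$.*

*Proof.* Write $R$ as the union of the classes $R_{\bar e}$ of those colour vectors $\bar e$ that imply $R$. An $R_{\bar e}$-sequence is the same thing as a tuple of sequences of equal length whose $j$-th member is a $c_j^{-1}(e_j)$-sequence. Hence
$$\rho(X,R_{\bar e})=\min_j\rho(X_j,c_j^{-1}(e_j)).$$
Here $\le$ follows by projection. For $\ge$, one shows by induction on $\gamma$ that the product has rank at least $\gamma$ if all factors do, choosing first entries independently in each factor.

So $d(X,R_{\bar e})$ has the required form. It is at most $\delta$ because $R_{\bar e}\subseteq R$. Apply Proposition 5 to the set of $R$-sequences, coloured by colour vectors. The vectors that do not imply $R$ contribute degree $0$. ∎

## 4. Partial orders

Pulling $R$ back along a surjection does not change $\rho$. Adding elements incident with no pair of $R$ does not change $d$. We may therefore assume that $R$ is a relation on the set of all words, or all trees. This also covers non-injective presentations.

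### Proof of Theorem 2

Regard finite labelled trees as finitely supported labellings of $\{0,1\}^*$. Let $q(x,y)$ be the state reached on the pair $(x,y)$ by a deterministic bottom-up automaton for $R$. For a state $p$, put $X_p=\{u:q(\diamond,u)=p\}$, where $\diamond$ is the blank tree.

As $p$ and $e$ range over the states, there are only finitely many values $d(X_p,q^{-1}(e))$. Choose $n$ such that $\omega^n$ is not among them.

Suppose that $\omega^{\omega^\omega}\le\rho(X,R)<\infty$. Choose a nonempty $R$-sequence $s$ with $d(Y_s,R)=\omega^n$. Let $D$ be a finite nonempty prefix-closed set containing the supports of all entries of $s$.

A tree $x$ consists of $x|_D$ and its subtrees $u_1,\dots,u_m$ at the minimal nodes outside $D$. Membership in $Y_s$ depends only on $x|_D$ and the states $q(\diamond,u_j)$. So $Y_s$ is a finite union of boxes
$$\{a\}\times X_{p_1}\times\dots\times X_{p_m}.$$

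By (1), one of these boxes has degree $\omega^n$. On it, $R$ depends only on the colours $q(u_j,u'_j)$. Lemma 6 gives finitely many ordinals $d(X_p,q^{-1}(e))\le\omega^n$ whose natural sum is at least $\omega^n$. By the choice of $n$, each is strictly below $\omega^n$. Hence so is their natural sum, a contradiction. ∎

### Proof of Theorem 1(a)

If $r(L)=0$, then $W(L)$ is finite, so every degree other than $\infty$ is $0$. We prove the following by induction on $\alpha$:

> If $r(L)\le1+\alpha$, $(X,R)$ is recognisable over $L$, and $d(X,R)<\infty$, then $d(X,R)<\omega^{\alpha+1}$.

This implies (a). By the induction hypothesis, over orders with $r<1+\alpha$ every degree other than $\infty$ is below $\omega^\alpha$.

First suppose that $\mathrm{FC}(L)\le1+\alpha$. We use a gap argument like that of [KS]. Let the maps $h_J$, with values in $M$, recognise $R$. Put
$$K=|M|^3,\qquad N=2|M|^2+1,\qquad n_j=(K+1)^j.$$

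Suppose that $d(X,R)\ge\omega^{\alpha+1}$. For $1\le j\le N$, choose a nonempty $R$-sequence $s_j$ with $d(Y_{s_j},R)=\omega^\alpha n_j$. Choose one closed interval $J$ containing the supports of all entries of all these sequences, and write $L=I+J+I'$. By (C3), $r(J)<1+\alpha$.

For $m\in M$, put
$$X_m=\{u\in W(I):h_I(\diamond,u)=m\},\qquad X'_m=\{u\in W(I'):h_{I'}(\diamond,u)=m\}.$$
Let $E$ be the set of all values $d(X_m,h_I^{-1}(e))$ and $d(X'_m,h_{I'}^{-1}(e))$ for $m,e\in M$. Then $|E|\le2|M|^2$.

Each $Y_{s_j}$ is a finite union of boxes $X_m\times Z\times X'_{m'}$. Here $Z$ consists of those $v\in W(J)$ such that $m\,h_J(p|_J,v)\,m'$ is accepting for every entry $p$ of $s_j$. In particular, $Z$ is recognisable over $J$.

By (1), one of these boxes has degree $\omega^\alpha n_j$. Apply Lemma 6 to it, with the colourings $h_I,h_J,h_{I'}$. Since $Kn_{j-1}<n_j$, one of the resulting ordinals lies in the interval
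$$(\omega^\alpha n_{j-1},\ \omega^\alpha n_j].$$
By the induction hypothesis it does not come from the middle factor, so it belongs to $E$. Thus $E$ meets $N$ disjoint intervals, contradicting $|E|<N$.

In general, (C2) gives $L=L_1+\dots+L_m$ with $\mathrm{FC}(L_i)\le1+\alpha$. Apply Lemma 6 to $W(L)=\prod_iW(L_i)$. By the case just proved, $d(X,R)$ is bounded by a finite natural sum of ordinals below $\omega^{\alpha+1}$. ∎

## 5. Forests

The Kleene–Brouwer method of [KLL, KS] needs an automatic scattered linear order on the words. Theorem 1(a) lets us use a partial order instead, and a suitable one always exists.

### Proof of Theorem 1(b)

Let $(F,\le)$ be a well-founded forest, recognisable over $L$, with $F\subseteq W(L)$. For $a\in F$, define the finite set
$$\sigma(a)=\bigcup_{b\ge a}\operatorname{supp}(b).$$
Let $P=\{(t,U):t\in F,\ U\subseteq\sigma(t)\}$. Put $(t,U)\succ(t',U')$ if there is a *witness* $a\ge t,t'$ with
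$$U\cap\sigma(a)\supsetneq U'\cap\sigma(a).$$
Code $U$ on an extra track. Then $(P,\succ)$ is first-order definable from the forest and the relation of membership in a support. So it is recognisable.

*The relation $\succ$ is a strict partial order.* It is clearly irreflexive. Suppose $(t,U)\succ(t',U')\succ(t'',U'')$. Both witnesses lie above $t'$, so they are comparable. The higher one has the smaller set $\sigma$, and it witnesses $(t,U)\succ(t'',U'')$.

*It is well-founded.* Suppose $(t_n,U_n)\succ(t_{n+1},U_{n+1})$ with witness $a_n$, for all $n$. Consecutive witnesses are comparable. Call $a$ *eventual* if $a_n\le a$ for all large $n$. The root above $a_0$ is eventual.

If $a$ is eventual, the finite sets $U_n\cap\sigma(a)$ are eventually non-increasing, and they decrease strictly whenever $a_n=a$. So $a_n<a$ for all large $n$. As consecutive witnesses are comparable, they eventually all lie at or below one child of $a$. That child is eventual. Iterating gives an infinite descending chain in $F$, which is impossible.

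*Its rank is large.* For $V\subseteq\sigma(a)$, put
$$P(a,V)=\{(t,U)\in P:t\le a,\ U\cap\sigma(a)=V\}.$$
We show by induction on $\gamma$ that if $a$ has rank at least $\omega\gamma$ in $F$, then $P(a,V)$ has rank at least $\omega^\gamma$. The zero and limit cases are immediate.

Suppose $a$ has rank at least $\omega\gamma+\omega$. For every $m$ there is a chain $a>b_1>\dots>b_m=b$ in which $b$ has rank at least $\omega\gamma$. The $b_i$ are distinct words supported in $\sigma(b)$, so $m\le|\Sigma|^{|\sigma(b)|}$. Given $n$, we can therefore choose $b$ with $|\sigma(b)\setminus\sigma(a)|\ge n$.

Choose $V_1\subsetneq\dots\subsetneq V_n\subseteq\sigma(b)$ with $V_i\cap\sigma(a)=V$. The sets $P(b,V_i)$ lie in $P(a,V)$, and each has rank at least $\omega^\gamma$. Each lies entirely below the next, with witness $b$. So $P(a,V)$ has rank at least $\omega^\gamma n$ for every $n$. This completes the induction.

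If $F$ had rank at least $\omega^{\beta+1}=\omega\cdot\omega^{\alpha+1}$, then $P$ would have rank at least $\omega^\gamma$ for every $\gamma<\omega^{\alpha+1}$. This contradicts the bound of Section 4. ∎

## 6. Boolean algebras

We regard a Boolean algebra $B$ as a Boolean ring, so that $(B,+)$ is a vector space over $\mathbb F_2$.

A **$K$-rectangular presentation** of $B$ is a partial surjection $U\times V\to B$, written $(u,v)\mapsto[u,v]$, with the following property. The preimage of each of the relations
$$x\in B,\qquad x=y,\qquad x+y=z,\qquad xy=z,\qquad x_1+x_2+x_3+x_4=0$$
is a union of at most $K$ rectangles $P\times P'$, where $P\subseteq U^n$, $P'\subseteq V^n$ and $n$ is the arity.

A *row* is the set of all values $[u,v]$ with $v$ fixed. A *column* is the set of all values with $u$ fixed. We use two basic facts.

**(R1)** *The elementwise sum or product of two rows is covered by $K$ rows, and likewise for columns.*

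Given $v_1,v_2$, choose one $v_3$ with $(v_1,v_2,v_3)\in P'$ for each rectangle $P\times P'$ of the operation that admits one. The rows of these $v_3$ form a cover.

**(R2)** *A row and a column have at most $K$ common elements.*

Suppose $[u_1,v]=[u,v_1]$ and $[u_2,v]=[u,v_2]$ are witnessed by the same rectangle of equality. Then $[u_1,v]=[u,v_2]$, so the two elements coincide.

The next lemma is in the spirit of work on groups definable in orthogonal sorts [BM, BEM]. Its Step 3 ends with Ruzsa's covering argument for groups of bounded exponent [Ru].

**Lemma 7.** *For every $K$ there is $C$ such that every Boolean algebra $B$ with a $K$-rectangular presentation has ideals $\mathfrak a,\mathfrak b$ with these properties:*

- *$\mathfrak a$ is covered by $C$ rows, and $\mathfrak b$ by $C$ columns;*
- *every row meets at most $C$ cosets of $\mathfrak a$;*
- *$|B/(\mathfrak a+\mathfrak b)|\le C$.*

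*Proof.* Use sorts $U,V,B$ and predicates for the sides of the rectangles. Then the $K$-rectangular presentations form an elementary class.

Fix one of the rectangles $U_0\times V_0$ of the domain. On it define
$$\Delta(u,u';v,v')=[u,v]+[u',v]+[u,v']+[u',v'].$$

**Step 1.** *There are no infinite sequences $(u_i)$ in $U_0$ and $(v_j)$ in $V_0$ with $\Delta(u_i,u_{i'};v_j,v_{j'})\ne0$ whenever $i\ne i'$ and $j\ne j'$.*

Suppose there are. By the product Ramsey theorem and compactness, an elementary extension contains such sequences that are indexed by $\mathbb Q$ and mutually indiscernible. That is, the type of a tuple of $u_i$'s and $v_j$'s depends only on the order of the $i$'s and the order of the $j$'s. Put $x_{ij}=[u_i,v_j]$.

The $x_{ij}$ are linearly independent. Suppose a vanishing finite sum involves $x_{ij}$. Choose new indices $i'$ and $j'$ in the same order positions as $i$ and $j$ relative to the other indices in the sum. The equation stays true if we replace $i$ by $i'$ throughout, or $j$ by $j'$, or both. Adding the four equations gives $\Delta(u_i,u_{i'};v_j,v_{j'})=0$, a contradiction.

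Fix $n$ and $j$. By (R1), for each $s\le n$ the sums of $s$ elements $x_{ij}$ are covered by finitely many rows. Ramsey's theorem gives $n$ indices $i$ such that, for each $s\le n$, all sums over $s$-subsets of these indices lie in one row. This is a first-order property. By indiscernibility it holds for any $n$ indices and any $j$.

Consider an $n\times n$ subarray. It has $2^{n^2}$ distinct subset sums. Group the terms of each sum by $j$. For each $j$, the partial sum lies in one of $n+1$ rows. By (R1), all the subset sums are therefore covered by $(n+1)^nK^n$ rows. Symmetrically, they are covered by that many columns. Now (R2) gives
$$2^{n^2}\le K\,(n+1)^{2n}K^{2n},$$
which is false for large $n$.

**Step 2.** *$U_0\times V_0$ is a finite union of rectangles on which $\Delta$ vanishes identically.*

For fixed $v,v'$, the equation $\Delta=0$ defines an equivalence relation $E_{v,v'}$ on $U_0$, namely the kernel of $u\mapsto[u,v]+[u,v']$. By rectangularity, at most $2^K$ different relations arise. Likewise there are finitely many equivalence relations $E^{u,u'}$ on $V_0$.

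Let $p$ and $q$ be ultrafilters on $U_0$ and $V_0$. Let $A\in p$ be the intersection of those classes of the relations $E_{v,v'}$ that belong to $p$; if there are none, let $A=U_0$. Choose $u_0,u_1,\ldots\in A$ that are pairwise inequivalent for every $E_{v,v'}$ having no class in $p$. This is possible because no finite union of classes of such relations belongs to $p$. Define $A'\in q$ and $v_0,v_1,\ldots\in A'$ symmetrically.

By Step 1, $\Delta(u_i,u_{i'};v_j,v_{j'})=0$ for some $i\ne i'$ and $j\ne j'$. So $E_{v_j,v_{j'}}$ has a class in $p$, and that class contains $A$. Consequently, for all $u,u'\in A$, the relation $E^{u,u'}$ relates $v_j$ to $v_{j'}$. It therefore has a class in $q$, and that class contains $A'$. Thus $\Delta$ vanishes on $A\times A'$.

These rectangles define an open cover of the compact space of pairs $(p,q)$. A finite subcover proves Step 2.

**Step 3.** *Finding a subgroup.*

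On a rectangle from Step 2 containing $(u_0,v_0)$, we have
$$[u,v]=[u,v_0]+\bigl([u_0,v]+[u_0,v_0]\bigr).$$
Doing this for every rectangle of the domain and using (R1), we get $B=Y+Z$. Here $Y$ is a finite union of rows and $Z$ is a finite union of columns.

For each $m$, the statement that $m$ rows and $m$ columns suffice is first-order. By compactness, one $m$ works for all $K$-rectangular presentations. From now on, "bounded" means bounded in terms of $K$ alone. Call a set *thin* if it is covered by boundedly many rows.

If $T$ is thin, then
$$T\subseteq Y+F_T,\qquad\text{where }F_T=(T+Y)\cap Z.$$
By (R1) and (R2), $F_T$ has bounded size. Taking $T=Y+Y$ shows that
$$G=Y+\operatorname{span}(F_{Y+Y})$$
is closed under addition. So $G$ is a thin subgroup, and every thin set meets boundedly many cosets of $G$.

**Step 4.** *Finding an ideal.*

For $b\in B$ the set $bG$ is thin, uniformly in $b$. So the linear maps $G\to B/G$ given by $g\mapsto bg+G$ all have rank at most some bounded $k$. They form a vector space $\mathcal M$.

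For as long as possible, choose $\mu_i\in\mathcal M$ and $g_i\in G$ with
$$g_i\in\bigcap_{l<i}\ker\mu_l,\qquad \mu_i(g_i)\notin\sum_{l<i}\operatorname{im}\mu_l.$$
We claim that at most $k$ choices are possible.

Suppose $n$ choices have been made. Take linear functionals $\phi_i$ that vanish on $\sum_{l<i}\operatorname{im}\mu_l$ and satisfy $\phi_i(\mu_i(g_i))=1$. The matrix $A_l=(\phi_i(\mu_l(g_j)))_{i,j\le n}$ has entry $1$ at $(l,l)$, and has entry $0$ whenever $i>l$ or $j>l$.

Consider the principal submatrix of $\sum_l\varepsilon_lA_l$ on the indices $\{l,\dots,n\}$. It does not depend on $\varepsilon_1,\dots,\varepsilon_{l-1}$, and $\varepsilon_l$ affects only its top-left entry. We can therefore choose $\varepsilon_n,\dots,\varepsilon_1\in\mathbb F_2$ in this order so that all these submatrices are invertible. Then $\sum_l\varepsilon_l\mu_l$ has rank at least $n$. Hence $n\le k$.

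When the process stops, put $G_0=\bigcap_l\ker\mu_l$ and $N=\sum_l\operatorname{im}\mu_l$. The codimension of $G_0$ in $G$ and the dimension of $N$ are at most $k^2$. Every member of $\mathcal M$ maps $G_0$ into $N$.

Let $\mathfrak a$ be the ideal generated by $G_0$. It lies in the preimage of $N$ in $B$, so it is thin. It contains $G_0$, so every thin set meets boundedly many cosets of $\mathfrak a$. Construct $\mathfrak b$ symmetrically from the columns. Since $B=Y+Z$, the ideal $\mathfrak a+\mathfrak b$ has bounded index. ∎

### Proof of Theorem 1(c)

Fix a recognisable presentation of $B$ over $L$, not necessarily injective. For an interval $J$, split each name into its restrictions $u\in W(J)$ and $v\in W(L\setminus J)$.

A relation recognised in a monoid $M$ then becomes a union of $|M|$ rectangles, one for each value of $h_J$. So we obtain $K$-rectangular presentations with $K$ independent of $J$. Lemma 7 gives ideals $\mathfrak a_J,\mathfrak b_J$, with one constant $C$ for all $J$.

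Let $S$ be the Stone space of $B$, with derivatives $S^{(\gamma)}$. Let $O_J$ and $O'_J$ be the open sets corresponding to $\mathfrak a_J$ and $\mathfrak b_J$. Then $S\setminus(O_J\cup O'_J)$ is finite.

*Claim 1. If $J=J_1+J_2$, then $O_J\setminus(O_{J_1}\cup O_{J_2})$ is finite.*

It suffices to show that $\mathfrak a_J\cap\mathfrak b_{J_1}\cap\mathfrak b_{J_2}$ is finite. Put $J_0=L\setminus J$, a union of at most two intervals. Each element of this ideal has names $w_0,w_1,w_2$ such that, for each $i$, the restriction $w_i|_{J_i}$ belongs to a fixed finite set.

Let $h$ recognise the relation "these three words name the same element". Record the three restrictions $w_i|_{J_i}$, together with the values of $h$ on the triple restricted to each of the at most four intervals. There are finitely many possible records.

Suppose two triples have the same record. Transform one into the other by replacing its restriction to $J_0$, then to $J_1$, then to $J_2$. Every intermediate triple still names a single element. The replacement on $J_i$ leaves the $i$-th word unchanged, so that element never changes. Thus the record determines the element, which proves Claim 1.

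*Claim 2. If $r(J)\le\gamma$, then $O_J\cap S^{(\gamma)}$ is finite.*

We induct on $\gamma$. If $\gamma=0$, then $J$ is finite. So the rows are finite, and hence so are $\mathfrak a_J$ and $O_J$.

Let $\gamma>0$. By (C2) and Claim 1, we may assume $\mathrm{FC}(J)\le\gamma$. Suppose $O_J\cap S^{(\gamma)}$ is infinite, and choose $n$ with $2^n>C^2$. There are disjoint clopen sets $a_1,\dots,a_n\in\mathfrak a_J$ that each meet $S^{(\gamma)}$.

Their $2^n$ subset sums lie in $\mathfrak a_J$. So we can choose names for these sums that have at most $C$ different restrictions to $L\setminus J$. Let $J'\subseteq J$ be a closed interval containing all support points of these names that lie in $J$.

With respect to $J'$, the sums lie in at most $C$ rows. Hence they meet at most $C^2$ cosets of $\mathfrak a_{J'}$. Two of them are therefore congruent modulo $\mathfrak a_{J'}$, and so $a_i\in\mathfrak a_{J'}$ for some $i$.

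By (C3), $\gamma'=r(J')<\gamma$. By induction, $O_{J'}\cap S^{(\gamma')}$ is finite. It is also open in $S^{(\gamma')}$, so it consists of isolated points of that space. Thus $O_{J'}$ misses $S^{(\gamma)}$. This contradicts $a_i\subseteq O_{J'}$ and proves Claim 2.

Finally, for $J=L$ the whole algebra is one row. So $\mathfrak a_L$ has finite index and $S\setminus O_L$ is finite. By Claim 2, $S^{(\beta)}$ is finite. ∎

### Proof of Corollary 3

The Stone space of the countable atomless algebra is perfect. So Theorem 1(c) excludes infinite scattered $L$, and finite $L$ presents only finite structures.

If $L$ is not scattered, let the oracle mark a subset $D\cong\mathbb Q\cap[0,1)$. Let a finite set $E\subseteq D$ name
$$\{x\in D:|\{e\in E:e\le x\}|\text{ is odd}\}.$$
This is a bijection onto the interval algebra of $D$, which is countable and atomless.

Use an automaton that stores the current parity on each input track and whose only limit transitions are $(\{q\},q)$ and $(q,\{q\})$. The cuts of $L$ form a complete order, so a run is constant along every stretch on which the inputs are blank. Hence finitely supported inputs have exactly the intended run. Inputs of infinite support have no run, since they force a limit set with more than one state. Each Boolean operation is checked by testing the parities after every position of $D$. ∎

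## 7. Exactness for every countable scattered order

An order of rank $\beta$ need not contain $\omega^\beta$ or its reverse. We show that it always has a subset that can be definably rearranged into $\omega^\beta$. The definability step follows an idea of Lifsches and Shelah [LS].

**Lemma 8.** *Let $L$ be nonempty, countable and scattered, with $r(L)\ge\beta$. Then some $D\subseteq L$ carries a well-order of type $\omega^\beta$ that is first-order definable in $(L,<)$ expanded by finitely many unary predicates.*

*Proof.* All intervals below are nonempty, and all ordinals are countable. A sequence of sets is *monotone* if each set lies entirely to the left of all later ones, or each lies entirely to the right of all later ones.

**Step 1.** *If $\beta_0\le\beta_1\le\cdots$ are all below $r(J)$, then $J$ contains a monotone sequence of intervals $J_n$ with $r(J_n)\ge\beta_n$.*

Choose four points of $J$ that are pairwise inequivalent under $\sim_{\beta_0}$, and cut between the middle two. By (C3), both halves have rank at least $\beta_0$. By (C1), one half has rank $r(J)$. Set the other half aside, and repeat in the retained half with $\beta_1$, and so on. Infinitely many halves are set aside on the same side. They form the required sequence.

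**Step 2.** Call an interval of rank at least $\lambda$ a *$\lambda$-block*. *If $r(J)\ge\lambda+(\xi\oplus\eta)$, then $J$ contains a family of disjoint $\lambda$-blocks whose order type is $\omega^\xi$ or the reverse of $\omega^\eta$.*

We induct on $\xi\oplus\eta$. If $\xi=0$ or $\eta=0$, take the family $\{J\}$. Otherwise choose nondecreasing sequences $\xi_n<\xi$ and $\eta_n<\eta$ with $\sup(\xi_n+1)=\xi$ and $\sup(\eta_n+1)=\eta$. Apply Step 1 with
$$\beta_n=\lambda+\max(\xi_n\oplus\eta,\ \xi\oplus\eta_n).$$

Suppose the $J_n$ increase. By induction, either some $J_n$ contains a family whose type is the reverse of $\omega^\eta$, or every $J_n$ contains one of type $\omega^{\xi_n}$. In the second case their union has type $\sum_n\omega^{\xi_n}=\omega^\xi$. The case of decreasing $J_n$ is symmetric.

**Step 3.** A well-order of *depth $0$* is a single point of $L$. A well-order of *depth $k+1$* is an ordered sum $\sum_{i<\theta}D_i$ of well-orders of depth $k$, where $\theta\ge1$ and the sequence $(D_i)_{i<\theta}$ is monotone in $L$.

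*If $\beta$ is a sum of $k$ powers of $\omega$, then every interval of rank at least $\beta$ contains a well-order of depth $2k$ and type $\omega^\beta$.*

This is clear for $k=0$. For $k>0$, write $\beta=\lambda+\omega^\gamma$, where $\lambda$ is a sum of $k-1$ powers. Choose a nondecreasing sequence $\xi_n<\omega^\gamma$ with $\sup(\xi_n+1)=\omega^\gamma$. Since $\xi_n\oplus\xi_n<\omega^\gamma$, Step 1 gives a monotone sequence of intervals $J_n$ with
$$r(J_n)\ge\lambda+(\xi_n\oplus\xi_n).$$

By Step 2, each $J_n$ contains a monotone sequence of $\lambda$-blocks of length $\omega^{\xi_n}$. By induction, each block contains a well-order of depth $2k-2$ and type $\omega^\lambda$. Summing twice gives a well-order of depth $2k$ and type $\sum_n\omega^{\lambda+\xi_n}=\omega^\beta$.

**Step 4.** *Well-orders of finite depth are definable.*

Use one predicate for the underlying set $D$, and two for each level of the nested sums. At a point $x$, the first records the direction of the sum at that level containing $x$. The second records the parity of the index of the summand containing $x$, with limit ordinals counted as even.

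Two points $x<y$ of the same sum lie in the same summand exactly when the parity predicate is constant on $D\cap[x,y]$. To compare distinct points, find the first level that separates them and read off its direction. There are finitely many levels, so this is a first-order definition. ∎

### Proof of Theorem 1(d)

Over countable scattered orders, automata are closed under Boolean operations and projection [BC, RC]. They also recognise finiteness of support [KS]. So every relation on $W(L)$ that is first-order definable from the order of positions, the letters and finitely many oracle predicates is automatic.

Take $D$ from Lemma 8. Using $k$ tracks, we have a definable well-order of type $\omega^\beta k$ on $D\times\{1,\dots,k\}$. The oracle can mark any initial segment of it. Thus, for every $\lambda<\omega^{\beta+1}$, words can code finite labelled subsets of $\lambda$, and the order of $\lambda$ is available in definitions.

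*Ordinals.* Compare finite subsets of $\omega^\beta k$ by asking which contains the largest element of their symmetric difference. The resulting order type is
$$2^{\omega^{1+\alpha}k}=\omega^{\omega^\alpha k}.$$
These ordinals are cofinal in $\omega^{\omega^{\alpha+1}}$. Any proper initial segment is obtained by adding the word that bounds it to the oracle.

*Forests.* On the nonempty finite subsets of $\lambda$, put $E\le E'$ if $E'$ is a final segment of $E$. This is a well-founded forest in which $E$ has rank $\min E$. So the forest has rank $\lambda$.

*Boolean algebras.* Code a finite union of half-open intervals of $\lambda$ by the points at which membership switches, each labelled "in" or "out". Membership of a point is first-order definable from the code, and hence so are the Boolean operations. Thus the interval algebra of $\lambda$ is $L$-automatic.

Conversely, an $L$-automatic Boolean algebra is countable, because $W(L)$ is. By Theorem 1(c), its Stone space is a scattered compact metrisable space, and so is countable. By the Mazurkiewicz–Sierpiński theorem [MS], such a space is finite or homeomorphic to $\omega^\gamma n+1$ for some $\gamma\ge1$ and finite $n\ge1$. Finiteness of the $\beta$-th derivative forces $\gamma\le\beta$. So the algebra is the interval algebra of an ordinal below $\omega^{\beta+1}$.

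Together with parts (a) and (b), this proves (d). ∎

## References

- **[AGR]** F. Abu Zaid, E. Grädel, F. Reinhardt, *Advice automatic structures and uniformly automatic classes*, CSL 2017.
- **[BC]** V. Bruyère, O. Carton, *Automata on linear orderings*, J. Comput. System Sci. 73 (2007).
- **[BEM]** A. Berarducci, P. Eleftheriou, M. Mamino, *Orthogonal decomposition of definable groups*, arXiv:2101.00630.
- **[BM]** A. Berarducci, M. Mamino, *Groups definable in two orthogonal sorts*, arXiv:1304.1380.
- **[CD]** R. M. Causey, C. Doebele, *A Ramsey theorem for pairs in trees*, arXiv:1805.02748.
- **[D]** C. Delhommé, *Automaticité des ordinaux et des graphes homogènes*, C. R. Math. 339 (2004).
- **[H]** M. Huschenbett, *The rank of tree-automatic linear orderings*, STACS 2013.
- **[HKLL]** M. Huschenbett, A. Kartzow, J. Liu, M. Lohrey, *Tree-automatic well-founded trees*, Log. Methods Comput. Sci. 9(2:10) (2013).
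- **[HKS]** M. Huschenbett, A. Kartzow, P. Schlicht, *Pumping for ordinal-automatic structures*, Computability 6 (2017).
- **[KLL]** D. Kuske, J. Liu, M. Lohrey, *The isomorphism problem on classes of automatic structures with transitive relations*, Trans. Amer. Math. Soc. 365 (2013).
- **[KM]** B. Khoussainov, M. Minnes, *Model-theoretic complexity of automatic structures*, Ann. Pure Appl. Logic 161 (2009).
- **[KNRS]** B. Khoussainov, A. Nies, S. Rubin, F. Stephan, *Automatic structures: richness and limitations*, Log. Methods Comput. Sci. 3(2:2) (2007).
- **[KS]** A. Kartzow, P. Schlicht, *Structures without scattered-automatic presentation*, CiE 2013; arXiv:1304.0912.
- **[LS]** S. Lifsches, S. Shelah, *Uniformization, choice functions and well orders in the class of trees*, J. Symbolic Logic 61 (1996).
- **[MS]** S. Mazurkiewicz, W. Sierpiński, *Contribution à la topologie des ensembles dénombrables*, Fund. Math. 1 (1920).
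- **[RC]** C. Rispal, O. Carton, *Complementation of rational sets on countable scattered linear orderings*, Internat. J. Found. Comput. Sci. 16 (2005).
- **[RR]** A. Rabinovich, S. Rubin, *Interpretations in trees with countably many branches*, LICS 2012.
- **[Ru]** I. Z. Ruzsa, *An analog of Freiman's theorem in groups*, Astérisque 258 (1999).
- **[SS]** P. Schlicht, F. Stephan, *Automata on ordinals and automaticity of linear orders*, Ann. Pure Appl. Logic 164 (2013).
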